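\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Classifying Relative Ends of Thompson's Groups]
{A Classification of the Relative Ends of Thompson's Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the space of ends and the number of filtered ends of the pair $(G,H)$, where $G$ is any of Thompson's groups $F$, $T$, $V$ and $H$ is an arbitrary subgroup. For a proper subgroup of $T$ or $V$, the space of ends is a Cantor set if $H$ contains a conjugate of $G_{[0,1/2)}$, and a single point otherwise. For $F$, exactly five spaces occur.

We then describe all of the almost invariant subsets of $G/H$.
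\end{abstract}

\maketitle

\section{Introduction}

A \emph{standard dyadic interval} is an interval $[i/2^{n},(i+1)/2^{n})\subseteq[0,1)$. Thompson's group $V$ consists of the bijections of $[0,1)$ that carry one finite partition into such intervals to another, by an increasing affine map on each piece. The elements that are continuous on the circle $\mathbb{R}/\mathbb{Z}$ form the group $T$, and the stabilizer of $0$ in $T$ is $F$. Our reference for these groups is \cite{Cannon}. If $G$ is one of them and $S\subseteq[0,1)$, then $G_{S}$ denotes the subgroup fixing $S$ pointwise.

For $H\leq G$, let $\E(G,H)$ be the space of ends of the coset graph. We write $e(G,H)$ for the number of its points, and $\tilde{e}(G,H)\geq e(G,H)$ for the number of filtered ends in the sense of Kropholler and Roller \cite{KR}. The subgroup $H$ is said to have \emph{codimension one} if $e(G,H)\geq2$, and to be \emph{coarsely separating} if $\tilde{e}(G,H)\geq2$. These conditions are closely tied to actions on CAT(0) cubical complexes and quasi-median graphs \cite{Sageev,Genevois}.

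In their proof that $T$ and $V$ are not K\"{a}hler, Napier and Ramachandran \cite{NR} found subgroups with $\tilde{e}=\infty$. Farley \cite{Farley} then proved that $e(G,G_{[0,1/2)})=\infty$ for all three groups, and Savchuk \cite{Savchuk} proved that $e(F,H)=\infty$ when $H$ is the stabilizer of a point of $(0,1)$. These results concern particular subgroups. Our first aim is to treat every subgroup, and to identify the space of ends up to homeomorphism.

\begin{theorem}\label{mainTV}
Let $G=T$ or $V$, and let $H$ be a proper subgroup of $G$. If $H$ contains a conjugate of $G_{[0,1/2)}$, then $\E(G,H)$ is a Cantor set. Otherwise $e(G,H)=\tilde{e}(G,H)=1$.
\end{theorem}

Call a subgroup of $F$ \emph{large on the right} if it contains a finite index subgroup of a conjugate of $F_{[0,1/2)}$, and \emph{large on the left} if it contains a finite index subgroup of a conjugate of $F_{[1/2,1)}$. The \emph{Pe{\l}czy\'{n}ski space} is the compact metrizable space whose isolated points are dense and whose remaining points form a Cantor set; it is unique up to homeomorphism \cite{Pel}. We write $K'$ for the commutator subgroup of a group $K$.

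\begin{theorem}\label{mainF}
Let $H\leq F$.
\begin{enumerate}
\item Suppose that $F'\not\leq H$. Then $\E(F,H)$ is a point if $H$ is large on neither side, a convergent sequence with its limit if $H$ is large on exactly one side, and the Pe{\l}czy\'{n}ski space if $H$ is large on both sides.
\item Suppose that $F'\leq H$. Then $e(F,H)=0$, $2$, or $1$, according as the abelian group $F/H$ has rank $0$, $1$, or $2$.
\item If $e(F,H)=2$ and $H$ is large on one side, then $\tilde{e}(F,H)=\infty$. In every other case $\tilde{e}(F,H)=e(F,H)$.
\end{enumerate}
\end{theorem}

Thus Farley's subgroups account for all coarse separation of $T$ and $V$ by subgroups. Among his three pairs, the one for $F$ has countably many ends, and the other two have uncountably many. In all three groups, every coarsely separating subgroup has codimension one and contains a copy of $F$, and $e(G,H)$ is always $0$, $1$, $2$, or $\infty$.

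Our second aim is to find the almost invariant sets that produce these ends. Let $D\neq[0,1)$ be a standard dyadic interval, and let $y\in G/H$ have a finite orbit under $G_{D}$. We call
$$\Phi(D,y)=\{gy\mid g\in G\text{ maps }D\text{ affinely onto a standard dyadic interval}\}$$
a \emph{Farley set}, since the construction comes from \cite{iso,Farley} in the case where $D=[0,1/2)$ and $y$ is the trivial coset of $G_{D}$. Call $H$ \emph{exceptional} if $G\neq V$ and $H$ is a normal subgroup of the stabilizer in $G$ of a dyadic point of $[0,1)$, with abelian quotient of rank one.

\begin{theorem}\label{mainsets}
Let $G=F$, $T$, or $V$. If $H\leq G$ is not exceptional, then every almost invariant subset of $G/H$ differs by a finite set from a finite Boolean combination of Farley sets. If $H$ is exceptional, the same is true once a single further set is adjoined to the Farley sets.
\end{theorem}

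The further set is described in Section \ref{secsets}. An almost invariant subset of an arbitrary $G$-set cuts only finitely many orbits, so Theorem \ref{mainsets} describes all commensurating actions of Thompson's groups, in the terminology of Cornulier \cite{Cornulier}.

The closest earlier classification known to us is due to Matte Bon, Nekrashevych, and Zheng \cite{MNZ}, and concerns branch groups with finite groups of germs. Their argument rests on a theorem about coset graphs of direct products \cite[Theorem 3.1]{MNZ}, and Sauer and Schesler \cite{SS} have announced an application of that theorem to the groups $nV$, $n\geq2$. Lemmas \ref{orbits} and \ref{sigma} below are close relatives of that theorem and of the lemma preceding it. We prove them directly, using cocycles so as to cover filtered ends. Passing information between commuting subgroups of small support is also a familiar device; see, for instance, Brown's proof of property FA in \cite[Section 4]{Farley}.

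\section{Generalities About Almost Invariant Sets}

\subsection{Ends and filtered ends}

Let $G$ be finitely generated, let $H\leq G$, and put $X=G/H$. We write $+$ for symmetric difference. A set $A\subseteq X$ is \emph{almost invariant} if $A+gA$ is finite for all $g\in G$; equivalently, only finitely many edges of the coset graph leave $A$. The phrases \emph{almost equal} and \emph{almost contained} likewise allow finitely many exceptions.

The space $\E(G,H)$ is compact, metrizable, and totally disconnected, and its Boolean algebra of clopen sets is the algebra of almost invariant sets modulo finite sets. Isolated ends correspond to \emph{atoms}: infinite almost invariant sets that are not disjoint unions of two such sets.

A subset of $G$ is \emph{$H$-finite} if it lies in finitely many cosets $gH$. Consider the $\mathbb{F}_{2}$-vector space of all $A\subseteq G$ such that $A+gA$ is $H$-finite for every $g$. By definition, $\tilde{e}(G,H)\in\{0,1,\ldots,\infty\}$ is the dimension of this space modulo the $H$-finite sets. Restricting to unions of cosets gives $e(G,H)$.

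For $K\leq G$, let $\Fin(K)$ be the union of the finite $K$-orbits in $X$. Two subgroups \emph{commute} if they do so elementwise.

\begin{lemma}\label{orbits}
Let $A\subseteq X$ be almost invariant, and let $K\leq G$ be finitely generated.
\begin{enumerate}
\item All but finitely many $K$-orbits lie in $A$ or in $A^{c}$. In particular, if $Z$ is a union of infinite $K$-orbits, each meeting $A$ in a finite set, then $A\cap Z$ is finite.
\item If $Ky$ is infinite, $A\cap Ky$ is finite, and $B\leq G$ commutes with $K$, then $A\cap By$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit meeting both $A$ and $A^{c}$ meets $A+sA$ for one of the finitely many generators $s$ of $K$. This gives (1). For (2), apply (1) to the union of the orbits $Kby=bKy$ ($b\in B$), noting that $A\cap bKy=b(b^{-1}A\cap Ky)$ is finite.
\end{proof}

\subsection{Cocycles and commuting subgroups}

A \emph{module over $X$} is an $\mathbb{F}_{2}G$-module with a vector space decomposition $M=\bigoplus_{y\in X}M_{y}$ such that $gM_{y}=M_{gy}$. A \emph{cocycle} is a map $\gamma:G\rightarrow M$ with $\gamma(gh)=\gamma(g)+g\gamma(h)$. It is a \emph{coboundary} if $\gamma(g)=m+gm$ for some $m\in M$ and all $g$.

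\begin{lemma}\label{criterion}
If $X$ is infinite and every cocycle into a module over $X$ is a coboundary, then $e(G,H)=\tilde{e}(G,H)=1$.
\end{lemma}

\begin{proof}
The $H$-finite sets form a module over $X$. If $A\subseteq G$ and every $A+gA$ is $H$-finite, then $g\mapsto A+gA$ is a cocycle. Hence $A+m$ is $G$-invariant for some $H$-finite $m$, and so equals $\emptyset$ or $G$. Thus $1\leq e(G,H)\leq\tilde{e}(G,H)\leq1$.
\end{proof}

Fix a cocycle $\gamma$ into a module over $X$. For $Z\subseteq X$, let $\gamma_{Z}$ be its projection to $M_{Z}=\bigoplus_{y\in Z}M_{y}$; this is a cocycle on any subgroup preserving $Z$. For a finitely generated $K\leq G$, let $\Sigma(K)$ be the union of those $K$-orbits $O$ for which $\gamma_{O}:K\rightarrow M_{O}$ is not a coboundary.

\begin{lemma}\label{sigma}
Let $K,B\leq G$ be finitely generated.
\begin{enumerate}
\item $\Sigma(K)$ consists of finitely many $K$-orbits. If $Z$ is $K$-invariant and misses $\Sigma(K)$, then $\gamma_{Z}$ is a coboundary on $K$.
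\item $\Sigma(gKg^{-1})=g\Sigma(K)$ for all $g\in G$.
\item If $K$ and $B$ commute, $\gamma$ vanishes on $B$, and $\Fin(B)=\emptyset$, then $\gamma$ vanishes on $K$.
\item If $K$ and $B$ commute, then $\Sigma(K)\subseteq\Sigma(B)\cup\Fin(B)$.
\item If $N\leq G$ is a simple group that contains $\mathbb{Z}^{2}$ and commutes with $K$, then $N$ fixes $\Sigma(K)$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The values of $\gamma$ on the generators of $K$ involve finitely many summands. So $\gamma_{O}$ vanishes on $K$ for all but finitely many $K$-orbits $O$, and both claims follow.

(2) This follows from the identity $\gamma(gkg^{-1})=g\gamma(k)+(1+gkg^{-1})\gamma(g)$.

(3) For $k\in K$ and $b\in B$ we have $\gamma(k)=\gamma(kb)=\gamma(bk)=b\gamma(k)$. The points at which $\gamma(k)$ has a non-zero component therefore form a finite $B$-invariant set, which must be empty.

(4) The complement $Z$ of $\Sigma(B)\cup\Fin(B)$ is $KB$-invariant, by (2). By (1), we can add a coboundary to $\gamma_{Z}:KB\rightarrow M_{Z}$ so that it vanishes on $B$. The argument for (3) shows that it then vanishes on $K$. Hence $Z$ misses $\Sigma(K)$.

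(5) The infinite simple group $N$ permutes the finitely many $K$-orbits in $\Sigma(K)$, so it preserves each of them. Let $O$ be one. An element of $N$ fixing a point of $O$ fixes all of $O$, so $N$ acts on $O$ trivially or freely.

Suppose that it acts freely, and take $B=\langle s,t\rangle\cong\mathbb{Z}^{2}$ in $N$. Then $M_{O}$ is a free module over the unique factorization domain $\mathbb{F}_{2}[s^{\pm1},t^{\pm1}]$. We have $(1+s)\gamma_{O}(t)=(1+t)\gamma_{O}(s)$, and $1+s$, $1+t$ are coprime. It follows that $\gamma_{O}(s)=(1+s)m$ and $\gamma_{O}(t)=(1+t)m$ for some $m\in M_{O}$. Thus $O$ misses $\Sigma(B)\cup\Fin(B)$, contradicting (4).
\end{proof}

When an almost invariant set $A\subseteq X$ is under discussion, $\Sigma$ will refer to the cocycle $g\mapsto A+gA$ into the module of finite subsets of $X$. In that case $\Sigma(K)$ is the union of the $K$-orbits that meet both $A$ and $A^{c}$ in infinite sets.

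\subsection{Subgroups with small support}\label{small}

From now on $G\in\{F,T,V\}$, and we identify $[0,1)$ with the circle. An \emph{arc} is a half-open arc $[a,b)$ with distinct dyadic endpoints. We write $J_{1}\Subset J$ if the closure of $J_{1}$ lies in the interior of $J$. A \emph{region} is an arc if $G=F$ or $T$; if $G=V$, it is any finite union of arcs other than $\emptyset$ and $[0,1)$. Put $G(U)=G_{U^{c}}$. Then $gG(U)g^{-1}=G(gU)$, and disjoint regions give commuting subgroups.

We use the following standard facts (see \cite{Cannon}). All three groups are finitely generated. The groups $F'$, $T$, $V$ are simple and contain $\mathbb{Z}^{2}$. The slopes at $0$ and $1$ identify $F/F'$ with $\mathbb{Z}^{2}$. The group $F$ is transitive on increasing $n$-tuples of dyadic points of $(0,1)$, and $T$ and $V$ are transitive on their regions. We have $V(U)\cong V$ and $T(J)\cong F$, and $T(J)'$ is the union of the $T(J_{1})$ with $J_{1}\Subset J$. Finally, $F(J)=T(J)$ unless $0$ is interior to $J$, in which case $F(J)$ is a direct product of two such groups. In particular, each $G(U)$ is finitely generated, and each of its finite index subgroups contains $G(U)'$.

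The next lemma is also well known.

\begin{lemma}\label{generate}
If $0\leq a<c<b<d\leq1$ are dyadic, then $F([a,b))$ and $F([c,d))$ generate $F([a,d))$. If two regions $U_{1},U_{2}$ for $V$ intersect, then $V(U_{1})$ and $V(U_{2})$ generate $V(U_{1}\cup U_{2})$.
\end{lemma}

\begin{proof}
Let $g\in F([a,d))$, and choose a dyadic $p\in(c,b)$. An element of one of the two subgroups takes $g(p)$ back to $p$. So we may assume that $g(p)=p$, and then $g\in F([a,p))F([p,d))$.

The transpositions of disjoint standard dyadic intervals in $U_{1}\cup U_{2}$ generate a non-trivial normal subgroup of $V(U_{1}\cup U_{2})$, hence the whole group. After subdividing, it suffices to consider a transposition $(D_{1}\,D_{2})$ with $D_{i}\subseteq U_{i}$ so short that some standard dyadic interval $D\subseteq U_{1}\cap U_{2}$ misses both. It equals $(D_{1}\,D)(D_{2}\,D)(D_{1}\,D)$.
\end{proof}

After a rotation, the first statement applies to $T(J_{1})$ and $T(J_{2})$ whenever $J_{1},J_{2}$ are intersecting arcs whose union is an arc.

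A region $U$ is \emph{active} at $y\in X$ if $G(U)y$ is infinite. If $U$ is inactive, then $G(U)'$ fixes $y$.

\begin{lemma}\label{inactive}
Fix $y\in X$.
\begin{enumerate}
\item If two inactive regions intersect and their union is a region, then the union is inactive. Consequently, an active region contains active regions of arbitrarily small total length.
\item If the interiors of the inactive arcs cover the circle, then $G'$ fixes $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $V$ this follows at once from Lemma \ref{generate}. For $T$, we may suppose that the arcs are $[a,b)$ and $[c,d)$, with $a<c<b<d$ along their union $J$. Lemma \ref{generate}, applied to slightly smaller arcs, shows that $T(J)'$ fixes $y$. So do an element of $T([a,b))$ with slope $\neq1$ at $a$ and an element of $T([c,d))$ with slope $\neq1$ at $d$. The stabilizer of $y$ in $T(J)$ therefore has finite index. For $F$, argue in the same way on each side of $0$. The last assertion follows by writing a region as the union of a chain of short overlapping regions.

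(2) In this paragraph, if $G=F$, the letter $J$ ranges only over arcs whose closures miss $0$. By compactness, every sufficiently short $J$ satisfies $J\Subset U$ for an inactive arc $U$, so $G(J)\leq G(U)'$ fixes $y$. By Lemma \ref{generate}, every $G(J)$ fixes $y$. These groups generate a non-trivial normal subgroup of the simple group $G'$. (For $V$, note that each region lies in an arc.)
\end{proof}

Let $A$ be almost invariant, and let $U$ be active at $y$. We say that $U$ has \emph{value $0$} at $y$ if $A\cap G(U)y$ is finite, and \emph{value $1$} if $A^{c}\cap G(U)y$ is finite. So $U$ has a value exactly when $y\notin\Sigma(G(U))$. The definitions and Lemma \ref{orbits} give three rules.
\begin{enumerate}
\item[(V1)] If $U$ has a value at $y$, then every active region that is contained in $U$, or is disjoint from $U$, has the same value at $y$.
\item[(V2)] If $U$ has a value at $y$, then $gU$ has the same value at $gy$.
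\item[(V3)] For a fixed $U$, the set $A$ contains only finitely many points at which $U$ has value $0$.
\end{enumerate}

\section{A proof of the classification for $T$ and $V$}

\subsection{The case of one end}

\begin{proposition}\label{oneTV}
Let $G=T$ or $V$. If $H$ contains no conjugate of $G_{[0,1/2)}$, then $e(G,H)=\tilde{e}(G,H)=1$.
\end{proposition}

\begin{proof}
For each arc $J$, the group $G(J)$ is conjugate to $G_{[0,1/2)}$, and so fixes no point of $X$. Since $G(J)'$ contains $G(J_{1})$ for $J_{1}\Subset J$, it too has no fixed point. Hence $\Fin(G(J))=\emptyset$.

Let $\gamma$ be a cocycle into a module over $X$, and fix an arc $J_{0}$. Lemma \ref{sigma}(5), with $N=G(J_{0}^{c})'$, shows that $\Sigma(G(J_{0}))=\emptyset$. After adding a coboundary, we may assume that $\gamma$ vanishes on $G(J_{0})$. Given any arc $J$, choose disjoint arcs $J_{1}\subseteq J_{0}^{c}$ and $J_{2}\subseteq J^{c}$. By Lemma \ref{sigma}(3), $\gamma$ vanishes successively on $G(J_{1})$, $G(J_{2})$, and $G(J)$. The groups $G(J)$ generate $G$, so $\gamma=0$. Now apply Lemma \ref{criterion}.
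\end{proof}

\subsection{Farley sets and cones}\label{cones}

This subsection applies to all three groups. For a finite binary word $w$, let $I_{w}$ be the standard dyadic interval of numbers whose binary expansions begin with $w$, and let $\sigma_{w}:[0,1)\rightarrow I_{w}$ be the increasing affine bijection. Thus $\sigma_{v}\sigma_{w}=\sigma_{vw}$. The following argument is Farley's \cite{iso}.

\begin{lemma}\label{farley}
Farley sets are almost invariant.
\end{lemma}

\begin{proof}
The set $\Phi=\Phi(I_{u},y)$ is the union of the sets $\Lambda_{v}=\{gy\mid g\sigma_{u}=\sigma_{v}\}$. Each is empty or a translate of the finite set $G_{I_{u}}y$. Let $h\in G$. For all but finitely many $v$ there is a word $w$ with $h\sigma_{v}=\sigma_{w}$, and then $h\Lambda_{v}=\Lambda_{w}$. So $h\Phi-\Phi$ is finite, and the same holds for $h^{-1}$.
\end{proof}

Put $I=I_{01}=[1/4,1/2)$. For the rest of the subsection we assume:
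\begin{equation}\tag{$*$}
G'\text{ fixes no point of }X,\text{ and }\Fin(G_{I})\neq\emptyset.
\end{equation}

If $G=F$ or $T$, let $\supp(y)$ be the set of points of the circle that are interior to no arc inactive at $y$. This set is non-empty by Lemma \ref{inactive}(2), and $\supp(gy)=g\,\supp(y)$. If $J$ is an arc and $G_{J}y$ is finite, then $\supp(y)$ lies in the closure of $J$. Conversely, if $\supp(y)$ lies in the interior of $J$, then $G_{J}y$ is finite, by compactness and Lemma \ref{inactive}(1). When $G=F$, condition ($*$) implies that no support contains $0$.

Call $X$ \emph{dyadic} if $G\neq V$ and the support of one, hence every, point of $X$ is a single dyadic point. For a non-empty word $u$, define
$$X_{u}=\begin{cases}\{y\mid\supp(y)\text{ is interior to }I_{u}\}&\text{if }X\text{ is dyadic},\\ \Fin(G_{I_{u}})&\text{otherwise}.\end{cases}$$

\begin{lemma}\label{Xu}
The sets $X_{u}$ have the following properties.
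\begin{enumerate}
\item $\Fin(G_{J})\subseteq X_{u}\subseteq\Fin(G_{I_{u}})$ for every arc $J\Subset I_{u}$.
\item $X_{uw}\subseteq X_{u}$, and $gX_{u}=X_{v}$ whenever $g\in G$ and $g\sigma_{u}=\sigma_{v}$.
\item If $I_{u}\cap I_{v}=\emptyset$ and $I_{u}\cup I_{v}\neq[0,1)$, then $X_{u}\cap X_{v}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (3) needs an argument. If $G=V$, a common point would be fixed by $V(I_{u}^{c})$ and $V(I_{v}^{c})$, which generate $V$. If $X$ is dyadic, the claim is clear. In the remaining case, a common point would have its support in the intersection of the closures of $I_{u}$ and $I_{v}$. This is at most one dyadic point, so $X$ would be dyadic.
\end{proof}

Let $W=X_{01}$. It is non-empty, by ($*$) and Lemma \ref{Xu}(1), since $gI\Subset I$ for some $g\in F$. Choose $h_{0},h_{1}\in F$ with $h_{i}\sigma_{01}=\sigma_{01i}$. For $w=i_{1}\cdots i_{n}$, put $h_{w}=h_{i_{1}}\cdots h_{i_{n}}$, so that $h_{w}\sigma_{01}=\sigma_{01w}$ and $h_{w}W=X_{01w}$. The sets $h_{0}W$ and $h_{1}W$ are disjoint subsets of $W$; in particular, $W$ is infinite.

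For $y\in W$, we call $h_{0}y$ and $h_{1}y$ the \emph{children} of $y$, and the points $h_{w}y$ (including $y$) its \emph{descendants}. Each point has at most one parent, and a point with none is a \emph{root}. The words $w$ with $y\in X_{01w}$ are the prefixes of a single finite or infinite word $\ad(y)$, the \emph{address} of $y$. Each $X_{01w}$ is $G_{I}$-invariant, and
$$\ad(h_{w}ky)=w\,\ad(y)\qquad(k\in G_{I}).$$
The \emph{cone} on $y$ is
$$C(y)=\{h_{w}ky\mid w\text{ a word},\ k\in G_{I}\}=\{gy\mid g\sigma_{01}=\sigma_{01w}\text{ for some }w\}.$$
It is mapped into itself by $h_{0}$, $h_{1}$, and $G_{I}$. The pieces $\Lambda_{v}$ of $\Phi(I,y)$ satisfy $\Lambda_{v}\subseteq X_{v}$, so Lemma \ref{Xu}(3) shows that
\begin{equation}\label{trace}
\Phi(I,y)\cap W\text{ is almost equal to }C(y).
\end{equation}

An almost invariant set $A$ is \emph{thick} if $A\cap W$ is infinite. Let $\partial A$ be the set of $y\in W$ having a child on the opposite side of the partition $\{A,A^{c}\}$. This set is finite.

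\begin{lemma}\label{thick}
Every thick almost invariant set is a disjoint union of two thick almost invariant sets.
\end{lemma}

\begin{proof}
Call a word \emph{periodic} if it has the form $ppp\cdots$ with $p$ non-empty. If $\xi$ is not periodic, then the words $w\xi$ are pairwise distinct and not periodic. For any $\xi$, one of $0\xi$ and $1\xi$ is not periodic: a common period $n$ would force the $n$th letter of $\xi$ to be both $0$ and $1$.

Let $A$ be thick, and choose $n$ with $2^{n}>|\partial A|$. Since $A\cap W$ is infinite, it has a point $y_{0}$ such that $h_{w}y_{0}\notin\partial A$ whenever $|w|\leq n$. Let $y_{1}$ be a child of $y_{0}$ with non-periodic address. The $2^{n}$ points $h_{w}y_{1}$ with $|w|=n$ lie in $A$, and a comparison of addresses shows that their sets of descendants are disjoint. One of these points, say $y$, therefore has no descendant in $\partial A$. All descendants of $y$ lie in $A$, and $\ad(y)$ is not periodic.

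The cone $C(h_{0}y)$ contains the infinitely many points $h_{w0}y$. Its points have addresses $w0\,\ad(y)$, so it contains none of the infinitely many points $h_{w1}y$. By \eqref{trace}, both $A\cap\Phi(I,h_{0}y)$ and $A-\Phi(I,h_{0}y)$ are thick.
\end{proof}

\subsection{The case of a Cantor set}

\begin{proposition}\label{thinTV}
Let $G=T$ or $V$, and assume $(*)$. An almost invariant set that is not thick is finite.
\end{proposition}

\begin{proof}
Suppose that $A\cap W$ is finite, and choose arcs $J\Subset J_{1}\Subset I$. By Lemma \ref{sigma}(5), the points of $\Sigma(G(J))$ are fixed by $G(J^{c})'\geq G_{J_{1}}$, so they lie in $W$. Each orbit in $\Sigma(G(J))$ meets $A$ in an infinite set, so $\Sigma(G(J))=\emptyset$. By conjugation, $\Sigma(G(U))=\emptyset$ for every region $U$. Thus every active region has a value.

At each $y$ there are arbitrarily short active arcs, by Lemma \ref{inactive}(2). Any two regions of length less than $1/2$ lie in a common region. By (V1), all active regions of length less than $1/2$ therefore have the same value $\phi(y)$. Applying (V2) to an active arc so short that its image also has length less than $1/2$, we get $\phi(gy)=\phi(y)$. So $\phi$ is constant.

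Cover the circle by the interiors of three arcs of length less than $1/2$. At each point of $X$, one of the three is active. By (V3), $A$ is finite if $\phi=0$, and $A^{c}$ is finite if $\phi=1$. The latter is impossible, since $W$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTV}]
If the proper subgroup $H$ contains a conjugate of $G_{[0,1/2)}$, then ($*$) holds. By Proposition \ref{thinTV} and Lemma \ref{thick}, there are no atoms. So $\E(G,H)$ is non-empty and has no isolated points, and is therefore a Cantor set. The other case is Proposition \ref{oneTV}.
\end{proof}

\section{A proof of the classification for $F$}

For dyadic $a\in(0,1)$, put $L_{a}=F([0,a))$ and $R_{a}=F([a,1))$. These are the conjugates of $F_{[1/2,1)}$ and $F_{[0,1/2)}$, respectively. So $H$ is large on the right exactly when $\Fin(R_{a})\neq\emptyset$ for one, or equivalently every, $a$; similarly on the left. If $F'\not\leq H$, then the normal subgroup $F'$ fixes no point of $X$.

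Let $x_{0}\in F$ be the usual generator, equal to $t/2$, $t-1/4$, and $2t-1$ on $[0,1/2]$, $[1/2,3/4]$, and $[3/4,1]$. The reflection $t\mapsto1-t$ induces an automorphism of $F$ that exchanges left with right and $x_{0}$ with $x_{0}^{-1}$.

\begin{proposition}\label{oneF}
Suppose that $H$ is large on neither side, and that either $F'\not\leq H$ or $H=F'$. Then $e(F,H)=\tilde{e}(F,H)=1$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a cocycle into a module over $X$. By Lemma \ref{sigma}(4), $\Sigma(L_{a})=\Sigma(R_{b})$ whenever $a\leq b$. Hence $\Sigma(L_{a})$ does not depend on $a$. By Lemma \ref{sigma}(2) it is $F$-invariant, so it is $\emptyset$ or $X$.

Suppose that it is $X$. By Lemma \ref{sigma}(5), $R_{a}'$ acts trivially on $X$, and then so does the simple group $F'$. Thus $H=F'$. But $L_{a}$ has infinitely many orbits on $F/F'$, contradicting Lemma \ref{sigma}(1).

We may therefore assume that $\gamma$ vanishes on $L_{1/2}$. By Lemma \ref{sigma}(3), it vanishes on $R_{1/2}\geq R_{3/4}$, and then on $L_{3/4}$. The groups $L_{3/4}$ and $R_{1/2}$ generate $F$, so Lemma \ref{criterion} applies.
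\end{proof}

Suppose now that $H$ is large on the right and $F'\not\leq H$. For $y\in X$, set
$$\beta(y)=\inf\{b\mid R_{b}y\text{ is finite}\}<1.$$
We have $\beta(y)>0$, since the groups $R_{b}'$ exhaust $F'$. Also $\beta(gy)=g(\beta(y))$. A \emph{ray at $0$} is a Farley set $\Phi(I_{0},y)$ with $\beta(y)<1/2$.

\begin{lemma}\label{rays}
Each ray at $0$ is an atom, and has only finitely many points with $\beta>\epsilon$ for any $\epsilon>0$. Each set $\{x_{0}^{n}y\mid n\geq0\}$ is almost contained in a ray at $0$. There are infinitely many pairwise disjoint rays at $0$.
\end{lemma}

\begin{proof}
Let $\beta(y)<1/2$ and $b_{n}=2^{-n-1}$. The ray $\Phi(I_{0},y)$ is the union of the finite sets
$$Y_{n}=x_{0}^{n}R_{1/2}y=R_{b_{n}}x_{0}^{n}y\qquad(n\geq0),$$
and $\beta=2^{-n}\beta(y)<b_{n}$ on $Y_{n}$. Fix $r\in R_{1/2}$ with slope $2$ at $1$. Then $R_{b_{n}}=\langle r\rangle(R_{b_{n}}\cap F')$. The second factor fixes $x_{0}^{n}y$, because it lies in $R_{b}'$ for every $b<b_{n}$. So $Y_{n}$ is an $\langle r\rangle$-orbit.

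If $A$ is almost invariant, then by Lemma \ref{orbits}(1) all but finitely many $Y_{n}$ lie in $A$ or in $A^{c}$. Since $x_{0}Y_{n}=Y_{n+1}$, the same alternative holds for all large $n$. This proves the first assertion.

The second holds because $\beta(x_{0}^{n}y)\rightarrow0$ for every $y$. For the third, $\beta(X)$ is an $F$-orbit, so it is dense in $(0,1)$. Points with distinct values of $\beta$ in $[1/4,1/2)$ give disjoint rays.
\end{proof}

\begin{proposition}\label{oneside}
Suppose that $F'\not\leq H$ and that $H$ is large on the right but not on the left. If $A$ is almost invariant, then $A$ or $A^{c}$ is almost equal to a finite union of rays at $0$. The space $\E(F,H)$ is a convergent sequence with its limit.
\end{proposition}

\begin{proof}
For $a\leq b$, Lemma \ref{sigma}(4) gives $\Sigma(R_{b})\subseteq\Sigma(L_{a})$. By Lemma \ref{sigma}(5), a point of $\Sigma(R_{b})$ is then fixed by $R_{a}'$ for all small $a$, and hence by $F'$. So $\Sigma(R_{b})=\emptyset$.

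It follows that the arcs $[b,1)$ with $b<\beta(y)$ have values at $y$. By (V1) and (V2), the value depends on neither $b$ nor $y$. Passing to $A^{c}$ if necessary, we assume that it is $0$. By (V3), $A$ has finitely many points with $\beta>1/2$.

For every $y$, the numbers $\beta(x_{0}^{-n}y)$ increase strictly to $1$, so $x_{0}^{-n}y\notin A$ for large $n$. By Lemma \ref{orbits}(1), only finitely many $\langle x_{0}\rangle$-orbits meet $A$. By Lemma \ref{rays}, $A$ is almost contained in a finite union of rays. Since rays are atoms, $A$ is almost equal to such a union.

There are infinitely many isolated ends, so some end is not isolated. There cannot be two such ends, since no clopen set would separate them.
\end{proof}

\begin{proposition}\label{twosides}
Suppose that $F'\not\leq H$ and that $H$ is large on both sides. Then $(*)$ holds, and every almost invariant set that is not thick is almost equal to a finite union of Farley sets that are atoms. The space $\E(F,H)$ is the Pe{\l}czy\'{n}ski space.
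\end{proposition}

\begin{proof}
By reflection we have an equivariant function $\alpha(y)=\sup\{a\mid L_{a}y\text{ is finite}\}$ with values in $(0,1)$, and we have rays at $1$. Lemma \ref{inactive}(2) gives $\alpha\leq\beta$. If $a<\alpha(y)$ and $\beta(y)<b$, then the orbit of $y$ under $F_{[a,b)}=L_{a}\times R_{b}$ is finite. Hence ($*$) holds, and $W$ contains every point with $1/4<\alpha\leq\beta<1/2$. By Lemma \ref{rays} and its mirror image, each $\langle x_{0}\rangle$-orbit is almost contained in a union of two rays.

Suppose that $A$ is not thick. For $0<s\leq t<1$, some translate of the set $X[s,t]=\{s\leq\alpha\leq\beta\leq t\}$ lies in $W$, so $A\cap X[s,t]$ is finite.

Let $Z=\{\alpha<1/2<\beta\}$ and $y\in Z$. The group $L_{1/2}'$ does not fix $y$: otherwise Lemma \ref{inactive}(1) would make $[0,a)$ inactive for all $a<1/2$. By Lemma \ref{sigma}(5), the active arc $[1/2,1)$ has a value at $y$. The function $\beta$ takes a dense set of values in $(1/2,1)$ on $R_{1/2}y$, so this orbit has infinitely many points in $X[\alpha(y),3/4]$. The value is therefore $0$, and $A\cap Z$ is finite by (V3).

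Every $\langle x_{0}\rangle$-orbit has a point with $\alpha\in[1/4,1/2)$, and this point lies in $Z\cup X[1/4,1/2]$. So only finitely many of these orbits lie in $A$. By Lemma \ref{orbits}(1), only finitely many meet $A$. Thus $A$ is almost contained in, and so almost equal to, a finite union of rays.

It remains to identify $\E(F,H)$. By Lemma \ref{orbits}(1), any infinite almost invariant set meets some $\langle x_{0}\rangle$-orbit in an infinite set, and hence almost contains a ray. So the isolated ends are dense. We have shown that a set that is not thick determines a finite set of isolated ends. By Lemma \ref{thick}, a thick set determines an infinite clopen set, which must contain a non-isolated end. Since $X$ is thick, non-isolated ends exist. By Lemma \ref{thick} again, a clopen set containing one of them contains at least two. They therefore form a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF}]
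Part (1), and part (3) for $F'\not\leq H$, follow from the three propositions and reflection. If $F'\leq H$, the coset graph is a Cayley graph of $F/H$, which gives (2). In rank $0$ we have $\tilde{e}=0$. In rank $2$ we have $H=F'$, and Proposition \ref{oneF} applies. In rank $1$, write $H=\langle F',h\rangle$ with $h\notin F'$.

Suppose that $h$ has slope $\neq1$ at both $0$ and $1$. Then $H$ is large on neither side. Choose dyadic $0<a<b<1$ so that $(a,b)$ meets its image under $h$ and contains all fixed points of $h$ in $(0,1)$. The intervals $h^{n}(a,b)$, $n\in\mathbb{Z}$, form an overlapping chain covering $(0,1)$. By Lemma \ref{generate}, $H=\langle F([a,b)),h\rangle$, so $H$ is finitely generated. Let $A\subseteq F$ be such that every $A+gA$ is $H$-finite. Since $H$ is normal, letting $g$ run over the generators of $H$ shows that all but finitely many cosets lie in $A$ or in $A^{c}$. Hence $\tilde{e}(F,H)=e(F,H)=2$.

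Otherwise we may assume that $h$ has slope $1$ at $0$. Then $H_{0}=H\cap R_{1/2}$ has finite index in $R_{1/2}$, so $H$ is large on the right. By Lemma \ref{rays}, $F/H_{0}$ contains infinitely many disjoint rays. If $A\subseteq F$ is the preimage of one of them, then every $A+gA$ is $H$-finite. The set $A$ itself is not $H$-finite, since it contains a sequence $x_{0}^{n}f$ ($n\geq0$) and the slope at $0$ is constant on cosets of $H$. Thus $\tilde{e}(F,H)=\infty$.
\end{proof}

\section{Proof that the Farley sets generate}\label{secsets}

We now prove Theorem \ref{mainsets}. There is nothing to prove if $e(G,H)\leq1$. If $e(G,H)=2$, then $G=F$ and $H$ is exceptional, with dyadic point $0$. In that case the preimage of the positive integers under an epimorphism $F/H\rightarrow\mathbb{Z}$ serves as the further set. Proposition \ref{oneside} and its mirror image settle the case of a convergent sequence. All remaining pairs satisfy ($*$), so we assume ($*$) and use the notation of Subsection \ref{cones}.

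Let $A$ be almost invariant. The $G_{I}$-orbits in $W$ are finite. By Lemma \ref{orbits}(1), we can change $A$ by a finite set so that $A\cap W$ is $G_{I}$-invariant, and we do this whenever it is convenient.

\begin{lemma}\label{reduce}
If $A\cap W$ lies in a finite union of cones, then $A$ is almost equal to a finite Boolean combination of Farley sets.
\end{lemma}

\begin{proof}
Since every point of $W$ lies in a cone, the hypothesis survives finite changes to $A$. Let $C$ be the finite union of cones. It is the set of descendants of a finite $G_{I}$-invariant set $S$.

Each point of $W$ has only finitely many ancestors in $C$. Indeed, its successive ancestors form a sequence. If infinitely many terms lie in $C$, then some point of $S$ occurs twice, and the sequence is eventually periodic. It follows that
$$P=\{y\in C\mid C(y)\cap\partial A\neq\emptyset\}$$
is finite, since it is the union of the $G_{I}$-orbits of the ancestors in $C$ of points of $\partial A$.

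The set $C-P$ is the union of the cones $C(y)$, where $y$ runs over the finite set $(S\cup h_{0}P\cup h_{1}P)-P$. Each of these cones misses $\partial A$, and so lies in $A$ or in $A^{c}$. By \eqref{trace}, there is a finite union $\Phi$ of Farley sets such that $A+\Phi$ is not thick. Now apply Proposition \ref{thinTV} or Proposition \ref{twosides}.
\end{proof}

Say that a region $U$ \emph{splits} $y$ if both $U$ and $U^{c}$ are active at $y$.

\begin{lemma}\label{split}
Suppose that $G=V$, or that $\supp(y)$ has at least two points. Then all regions that split $y$ have values at $y$, and these values are equal.
\end{lemma}

\begin{proof}
First let $G=F$ or $T$. Choose arcs $J_{1},J_{2}$ with disjoint closures, each having a point of $\supp(y)$ in its interior, and avoiding $0$ if $G=F$. The simple group $G(J_{2})'$ moves $y$, so $J_{1}$ has a value by Lemma \ref{sigma}(5). By (V1), $J_{2}$ has the same value. If $U$ splits $y$, then by Lemma \ref{inactive}(1) it contains an active arc $U_{1}$ short enough to miss $J_{1}$ or $J_{2}$. Rule (V1) passes the value to $U_{1}$, then to $U^{c}$, and then to $U$.

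Now let $G=V$. A region that splits $y$ has a value, by Lemma \ref{sigma}(5). Let $U$ and $\widehat{U}$ be two such regions. Choose active regions $U_{1}\subseteq U$, $U_{2}\subseteq\widehat{U}$, and $U_{3}\subseteq\widehat{U}^{c}$, each of length less than $1/3$. By (V1), $U_{1}$ has the value of $U$, while $U_{2}$ and $U_{3}$ have the value of $\widehat{U}$. The regions $(U_{1}\cup U_{2})^{c}$ and $(U_{1}\cup U_{3})^{c}$ intersect, and their union $U_{1}^{c}$ is active. By Lemma \ref{inactive}(1), one of them is active. By (V1), it has both the value of $U$ and the value of $\widehat{U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsets}]
We reduce to Lemma \ref{reduce} in each of three cases.

\emph{Case 1: some $y\in W$ has an infinite address.} We claim that any finite subset $\{g_{1}y,\ldots,g_{m}y\}$ of $W$ lies in one cone. Choose a prefix $w$ of $\ad(y)$ so long that $g_{j}\sigma_{01w}=\sigma_{v_{j}}$, with $|v_{j}|\geq2$, for every $j$. Since $g_{j}y\in X_{v_{j}}\cap W$, each $v_{j}$ begins with $01$. Writing $y=h_{w}z$ with $z\in W$, we get $g_{j}y=g_{j}h_{w}z\in C(z)$, as claimed.

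Let $C$ be a cone containing $\partial A$, and let $y_{1},y_{2}\in W-C$. By the claim, they descend from points $k_{1}z$ and $k_{2}z$ of a single $G_{I}$-orbit. The lines of descent avoid $C$, because $C$ is closed under taking children. So they avoid $\partial A$, and $y_{1}\in A$ if and only if $y_{2}\in A$. Thus $A\cap W$ or $A^{c}\cap W$ lies in $C$.

In the other two cases all addresses are finite, so every point of $W$ descends from a root. It is then enough to arrange that $A$ contains only finitely many roots.

\emph{Case 2: all addresses are finite, and $X$ is not dyadic.} If $G\neq V$, supports have at least two points, since a point of $W$ supported at a single non-dyadic point would have an infinite address. By Lemma \ref{split} and (V2), the value at $y$ of a region splitting $y$ depends on neither the region nor $y$. Passing to $A^{c}$ if necessary, we assume that it is $0$.

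Let $y$ be a root and $U=[0,3/8)$. The arc $I^{c}$ is inactive at $y$, while $I^{c}\cup U=I_{011}^{c}$ and $I^{c}\cup U^{c}=I_{010}^{c}$ are active. By Lemma \ref{inactive}(1), $U$ splits $y$. So $A$ contains finitely many roots, by (V3).

\emph{Case 3: $X$ is dyadic.} After conjugating, we may assume that $H$ is the stabilizer of a point $y$ with support $\{1/2\}$. Then $H$ lies in the stabilizer $K$ of $1/2$. Each arc $J$ whose closure misses $1/2$ is inactive at $y$, and the groups $G(J)'$ exhaust $K'$. So $K'\leq H$. The finitely generated abelian group $Q=K/H$ acts on $X$ from the right, commuting with $G$. It acts simply transitively on each fiber of the map $\supp$.

The roots form the fiber over $3/8$. Under an identification of this fiber with $Q$, the stabilizer of $3/8$ acts transitively by translations. Hence $A$ meets the fiber in an almost invariant subset of $Q$. If $Q$ does not have rank one, then it has at most one end, and $A$ or $A^{c}$ contains finitely many roots.

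If $Q$ has rank one, then $H$ is exceptional, and we construct the further set. Fix an epimorphism $\chi:Q\rightarrow\mathbb{Z}$, and put $J=[1/4,3/4)$. Each dyadic $t\in(0,1)$ equals $\sigma_{v}(1/2)$ for a unique word $v$. Choose $g_{v}\in F$ agreeing with $\sigma_{v}$ on $J$, and put $y_{t}=g_{v}y$. If $G=T$, also choose any point $y_{0}$ with support $\{0\}$. Define
$$\Psi=\bigcup_{t}\,\{y_{t}q\mid q\in Q,\ \chi(q)>0\}.$$

Let $g\in G$, and write $gy_{t}=y_{g(t)}q_{t}$. For all but finitely many $t=\sigma_{v}(1/2)$ we have $g\sigma_{v}=\sigma_{w}$ for some $w$, and then $q_{t}$ is the image of $g_{w}^{-1}gg_{v}\in G_{J}$. The image of $G_{J}$ in $Q$ is finite, since $G_{J}y$ is finite, so $\chi(q_{t})=0$ for these $t$. Therefore $g\Psi$ and $\Psi$ agree in all but finitely many fibers. In each fiber they differ by a finite set, because $\ker\chi$ is finite. So $\Psi$ is almost invariant.

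Finally, $\Psi$ separates the two ends of the fiber over $3/8$. Hence one of $A$, $A^{c}$, $A+\Psi$, and $A^{c}+\Psi$ contains only finitely many roots, and Lemma \ref{reduce} applies to it.
\end{proof}

\end{document}
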